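\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Bending of Josephson Strings and Dynamic Mobility
of Tilted Vortex Lines in Layered Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ac response of a tilted vortex line is calculated within the
time-dependent Lawrence-Doniach model without linearizing the
Josephson current. At any nonzero frequency the inverse mobility is
proved to stay bounded as the line approaches the layers, so that the
known law $\mu^{-1}\propto\tan\gamma$ survives only in the static
limit. For large tilting angles $\gamma$ we derive a formula for the
mobility which has power-law rather than logarithmic accuracy and
holds for any conductivity of the spacers. The bending of Josephson
strings makes the inertial mass negative, with a magnitude growing as
$\tan^3\gamma/\ln\tan\gamma$. At higher frequencies the string
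contribution to $\mu^{-1}$ becomes independent of $\gamma$ and follows
an $\omega^{-1/2}$ law or, for weak damping, displays a series of
resonances.
\end{abstract}
\maketitle

The response of a type-II superconductor to a weak ac current is
governed by the dynamic mobility $\mu(\omega)$ of its flux lines. A
rigid line with viscosity $\eta$ and inertial mass $M$ has
$\mu=(i\omega M+\eta)^{-1}$ \cite{gitt}, and this expression underlies
the theories of microwave impedance that include pinning and creep
\cite{mobil}. Near $T_c$ both coefficients can be obtained from the
time-dependent Ginzburg-Landau (TDGL) equations \cite{suhl,gorkov}.
The mass is then a coefficient in the low-frequency expansion of
$\mu^{-1}$ and need not be positive. For an Abrikosov vortex,
Kinzibaev, Stolyarov, and Mel'nikov \cite{kinz} have recently traced a
negative mass to the delayed relaxation of the potential in the normal
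core.

In layered superconductors the structure of a flux line depends on its
orientation. Consider superconducting (S) layers with period $D$,
separated by insulating (I) or normal metal (N) spacers, and a line
lying in the $(xz)$ plane at an angle $\gamma$ to the layer normal $z$.
When $D\tan\gamma$ exceeds the Josephson length
$L_j=D\lambda_c/\lambda_{ab}$, where $\lambda_{ab,c}$ are the London
depths, the line is a staircase of pancake vortices (kinks) joined by
Josephson strings parallel to $x$ \cite{blk,chains}. Mel'nikov
\cite{mel} calculated the mobilities $\mu_{x,y}$ of a tilted line to
logarithmic accuracy, replacing the sine in the Josephson current by a
linear function. For S/I systems he obtained
\begin{equation}
\mu_y^{-1}=\mu_x^{-1}+(i\omega M_j+\eta_j)\tan\gamma ,
\label{old}
\end{equation}
where $\eta_j$ and $M_j$ refer to a unit length of a Josephson vortex
\cite{clem}. For S/N systems he found a string term which is again
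proportional to $\tan\gamma$ and depends logarithmically on $\omega$.
The parameters of a \emph{straight} Josephson vortex have since been
computed from its nonlinear phase profile: the viscosity and mass by
Koshelev \cite{kosh00,kosh07}, and the dispersive line tension by
Koshelev and Dodgson \cite{kd}. Vibrations of strings with fixed ends
are familiar from the Granato-L\"ucke theory of dislocations \cite{gl}
and from the rf losses of pinned Abrikosov vortices \cite{gc}. Sonin
\cite{sonin} applied this picture to a Josephson string in a single
junction and found its lowest bending frequency. To our knowledge,
however, the ac mobility of the tilted line itself has not been derived
beyond the approximation of Ref.~\cite{mel}.

The purpose of this Letter is to remove that approximation. We first
obtain an exact representation of the mobility and prove that
Eq.~(\ref{old}) and its S/N counterpart fail for $\gamma\to\pi/2$ at
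any fixed $\omega\ne0$. We then solve the problem for
$D\tan\gamma\gg L_j$ by matched asymptotic expansions. The result,
Eq.~(\ref{main}), covers both types of spacers and the crossover
between them, and it extends to currents flowing across the layers.

The physics can be described before any calculation. A current along
the layers exerts no force on the strings in the $y$ direction. A
string moves along $y$ only because the pancakes pull at its ends, and
its middle lags behind. For a string of length $L=D\tan\gamma$ and
tension ${\cal T}$ the lag relaxes in a time
$t_s\sim\eta_jL^2/{\cal T}$. If $\omega t_s\ll1$, the drag coefficient
is $\eta_jL(1-i\omega t_s)$, which amounts to a negative mass
proportional to $L^3$. If $\omega t_s\gg1$, only the end pieces of
length $({\cal T}/\omega\eta_j)^{1/2}$ move, and $L$ drops out. The
linearized theory misses both effects, since there the $2\pi$ drop of
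the phase difference is a cut tied to the pancakes rather than a
soliton which is free to move.

We now turn to the calculation. As in Ref.~\cite{mel}, we use the
gapless TDGL form of the Lawrence-Doniach model \cite{ld} and neglect
pinning, the Hall effect, and the magnetic field of the vortex. The
last step restricts the results to string lengths below $\lambda_c$,
with $\lambda_{ab}\gg D$. We assume $\xi\ll L_j$ and $\omega\tau\ll1$,
where $\xi$ is the in-plane coherence length and
$\tau=\pi\hbar/8(T_c-T)$; for S/N systems the model also requires
$D\ll\xi$. Let us measure $x,y$ in units of $L_j$, $z$ in units of $D$,
time in units of $t_0=\tau L_j^2/\xi^2$, and the potential $\varphi_n$
in units of $\hbar/2et_0$. The supercurrent densities along and across
the layers are measured in units such that they equal $\nabla\theta_n$
and $\sin\tilde\theta_n$, where $\theta_n$ is the phase in layer $n$
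and $\tilde\theta_n=\theta_{n+1}-\theta_n$. Outside the normal cores
the equations read
\begin{gather}
\Phi_n\equiv\dot\theta_n+\varphi_n
=\Delta\theta_n+\sin\tilde\theta_n-\sin\tilde\theta_{n-1},
\label{phase}\\
\Phi_n=-\Lambda\varphi_n,\qquad
\Lambda=-s(1+t_\varepsilon\partial_t)\Delta_z-b\Delta .
\label{poten}
\end{gather}
Here $\Delta$ is the in-plane Laplacian, $\Delta_z$ is the second
difference in $n$, and
\[
s=\frac{\sigma_c\xi^2}{u\sigma_{ab}D^2},\qquad
b=\frac{\xi^2}{uL_j^2},\qquad
t_\varepsilon=\frac{\varepsilon}{4\pi\sigma_ct_0},\qquad
u=\frac{\tau c^2}{4\pi\sigma_{ab}\lambda_{ab}^2}\sim1 .
\]
The quantities $\sigma_{ab,c}$ are the normal conductivities and
$\varepsilon$ is the dielectric constant. These are the phase equations
of Ref.~\cite{mel}, except that we keep the in-plane normal current
(the term with $b$).

The static line has pancakes at ${\bf r}_n=(na,0)$, with
$a=D\tan\gamma/L_j$. Its phase $\theta_n=\theta({\bf r}-{\bf r}_n)$ is
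odd in $y$ and minimizes the energy at fixed ${\bf r}_n$. We may take
$0\le\theta_n\le\pi$ for $y>0$, because the replacement
$\theta\to\arccos\cos\theta$ does not raise the energy. From now on
$\theta_n$ denotes this solution of the \emph{nonlinear} equation, and
we assume that it is stable.

Let the pancakes oscillate with amplitude $R$ along $y$, all
perturbations being proportional to $e^{pt}$ with $p=i\omega t_0$. The
change of the phase is $v_n=Rw_n+\chi_n$, where
$w_n=-\partial_y\theta_n$ and $\chi_n=\chi({\bf r}-{\bf r}_n)$ is
regular at the pancakes. Motion along $x$ decouples by symmetry and is
described in the same way with $w_n=-\partial_x\theta_n$. We write
$\langle f,g\rangle=\int f_ng_n\,d^2r$, which is independent of $n$,
and $\|f\|^2=\langle f^*,f\rangle$. To first order in $v$,
Eqs.~(\ref{phase}) and (\ref{poten}) give
\begin{gather}
H\chi+\Phi=\Sigma,\qquad \Phi=Wv,\qquad
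W=\frac{p\Lambda}{1+\Lambda},
\label{lin}\\
\langle\chi,H\chi\rangle=\int d^2r\left[(\nabla\chi_n)^2
+\cos\tilde\theta_n\,(\chi_{n+1}-\chi_n)^2\right].
\label{hess}
\end{gather}
We have used the translation invariance, $Hw=0$ away from the pancake
centers. Stability means that $H\ge0$ on regular functions. The source
$\Sigma_n=j_z(\cos\tilde\theta_n-\cos\tilde\theta_{n-1})$ comes from a
transport supercurrent $j_z$ across the layers. The usual projection of
the TDGL equation on the translation mode \cite{gorkov,mel} gives the
force balance
\begin{equation}
F+\langle w,\Sigma\rangle=Z_cR+\langle w,\Phi\rangle .
\label{force}
\end{equation}
The Lorentz force on a pancake is $F=-2\pi j_x$ for motion along $y$
and $F=2\pi j_y$ for motion along $x$. In the scalar products $w$ is
cut off at the core radius $\xi/L_j$, and the core adds an isotropic
term $Z_c=O(p)$ which does not depend on $\gamma$. Since
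$\tilde\theta_n$ drops by $2\pi$ across the segment joining two
pancakes, for motion along $y$ we have
\[
\langle w,\Sigma\rangle=j_z\int d^2r\,
(\cos\tilde\theta_n-1)\,\partial_y\tilde\theta_n=2\pi aj_z .
\]

For $j_z=0$ we put $Z=F/R$. The mobility in ordinary units, per unit
length along $z$, is then given by $\mu^{-1}=\eta_0Z/\pi p$, where
$\eta_0=\phi_0^2\tau/(4\pi\lambda_{ab}\xi)^2$ and $\phi_0$ is the flux
quantum. It refers to the transport supercurrent; counting the normal
current too, as in Ref.~\cite{mel}, multiplies $\mu^{-1}$ by
$1+i\omega\tau/u$ and affects none of our conclusions. Eliminating
$\chi$ we obtain, for any angle and any $s$,
\begin{equation}
Z=Z_c+\langle w,Ww\rangle-\langle Ww,(H+W)^{-1}Ww\rangle .
\label{exact}
\end{equation}
Let $\Lambda_0$ be the value of $\Lambda$ at $p=0$, and expand
$W=pN_1+p^2N_2+\dots$, with $N_1=\Lambda_0/(1+\Lambda_0)$ and
$N_2=-st_\varepsilon\Delta_z/(1+\Lambda_0)^2$. The viscosity is
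determined by $\langle w,N_1w\rangle$, while the mass outside the cores
is
\begin{equation}
M=\frac{\eta_0t_0}{\pi}\left[\langle w,N_2w\rangle
-\langle N_1w,H^{-1}N_1w\rangle\right].
\label{mass0}
\end{equation}
The first term is the electromagnetic mass. The second one is never
positive, and it is large if $H$ has a soft mode.

Let us prove that $Z$ is bounded in $\gamma$. Put $R=1$, $j_z=0$,
$p=i\Omega$ with $\Omega>0$, and $Z'=Z-Z_c=\langle w,\Phi\rangle$.
Substituting $w=v^*-\chi^*$ and $v=(\Phi-\varphi)/p$, and using
$\Phi=-H\chi=-\Lambda\varphi$, we find
\begin{gather*}
Z'=h-e+id,\qquad h=\langle\chi^*,H\chi\rangle,\\
e=-st_\varepsilon\langle\varphi^*,\Delta_z\varphi\rangle,\qquad
d=\Omega^{-1}\left(\|\Phi\|^2
+\langle\varphi^*,\Lambda_0\varphi\rangle\right).
\end{gather*}
The three numbers $h,e,d$ are nonnegative and
$e\le\Omega t_\varepsilon d$. Therefore
\[
h+\|\Phi\|^2/\Omega\le{\rm Re}\,Z'
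+(1+\Omega t_\varepsilon)\,{\rm Im}\,Z'
\le(2+\Omega t_\varepsilon)|Z'| .
\]
On the other hand,
$Z'=\langle w+\chi_0,\Phi\rangle+\langle\chi_0,H\chi\rangle$ for any
real regular $\chi_0$. The Cauchy-Schwarz inequality gives
$|Z'|^2\le(h+\|\Phi\|^2/\Omega)
(\langle\chi_0,H\chi_0\rangle+\Omega\|w+\chi_0\|^2)$, and so
\begin{equation}
|Z'|\le(2+\Omega t_\varepsilon)
\left[\langle\chi_0,H\chi_0\rangle+\Omega\|w+\chi_0\|^2\right].
\label{var}
\end{equation}
We take $\chi_0=gw$, where $g_n$ vanishes near ${\bf r}_n$. Subtracting
$\langle g^2w,Hw\rangle=0$ from Eq.~(\ref{hess}) yields the standard
identity
\begin{equation}
\langle gw,Hgw\rangle=\int d^2r\left[(\nabla g_n)^2w_n^2
+\cos\tilde\theta_n\,(g_{n+1}-g_n)^2w_nw_{n+1}\right].
\label{ims}
\end{equation}
Let $g_n$ change smoothly from $0$ at $|{\bf r}-{\bf r}_n|\le1/2$ to
$-1$ at $|{\bf r}-{\bf r}_n|\ge1$. The difference between $\theta_n$
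and the polar angle of ${\bf r}-{\bf r}_n$ does not exceed $\pi$ in
magnitude, and by the static form of Eq.~(\ref{phase}) its Laplacian
does not exceed $2$. By the interior estimate for the Poisson equation,
its gradient is bounded by a number independent of $a$. Thus $w_n$ is
the $1/r$ field of a single pancake plus a uniformly bounded function.
For $a>2$ the integral (\ref{ims}) is then bounded by a constant, and
$\|(1+g)w\|^2\le\pi\ln(L_j/\xi)+{\rm const}$. With the diffusion length
$L_\omega=\xi/\sqrt{\omega\tau}$, so that $\Omega=L_j^2/L_\omega^2$, we
arrive at
\begin{equation}
\left|\mu_{x,y}^{-1}-\frac{\eta_0Z_c}{\pi p}\right|\le
\eta_0\left(2+\frac{\varepsilon\omega}{4\pi\sigma_c}\right)
\left[\ln\frac{L_j}{\xi}
+C\left(1+\frac{L_\omega^2}{L_j^2}\right)\right],
\label{bound}
\end{equation}
where $C$ is a numerical constant. The right-hand side does not contain
$\gamma$. This excludes an unlimited growth
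$\mu_y^{-1}\propto\tan\gamma$ at any $\omega\ne0$.

We next find what replaces this growth. Let
$s_\omega=s(1+pt_\varepsilon)$. Since ${\rm Re}\,\Lambda\ge0$, on the
scale of a string core $W$ is of order
$\delta=|p|\min(1,|s_\omega|+b)$. Our large parameter is
\[
\ell=\min(a,\delta^{-1/2})\gg1 ,
\]
the length over which the strings bend. For S/I systems $\delta\ll1$
means that $\omega$ is small compared with the Josephson plasma
frequency $\omega_p=c/\lambda_c\sqrt\varepsilon$ and with
$c^2/4\pi\sigma_c\lambda_c^2$. For S/N systems with $s\gg1$ it means
$L_\omega\gg L_j$. In the error estimates below we omit logarithmic
factors. We make the usual assumption of a matched expansion, namely
that the inner problems (a straight string and a single kink, neither
of which contains a parameter) have no zero modes besides those
required by symmetry.

Consider first a straight string, with translation mode $w_j$, and
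apply to its core a force density ${\cal F}e^{ikx}$ with $|k|\ll1$. The
operator acting on $v$ is $H_j+V$, where $H_jw_j=0$ and $V=k^2+W$.
Projection on $w_j$ gives ${\cal F}=(w_j,Vv)$, where the parentheses
denote $\sum_n\int dy$. In the core $v=Uw_j[1+O(V)]$, which defines the
displacement $U$. At distances $\rho\gg1$ from the axis, $H_j$ becomes
the transverse Laplacian and $w_j$ becomes a dipole field. Its Fourier
transform in ${\bf q}=(q_y,q_z)$ obeys
$|\hat w_j|^2=4\pi^2q_z^2/q^4$, and there
$\hat v-U\hat w_j=-UV\hat w_j/(q^2+V)$. Hence ${\cal F}=\Gamma(k)U$
with
\begin{equation}
\Gamma(k)=(w_j,Vw_j)-\int_{q<1}d^2q\,\frac{q_z^2}{q^4}\,
\frac{V^2}{q^2+V}+O[(k^2+\delta)^2].
\label{gam0}
\end{equation}
The divergences of the two terms at small $q$ cancel. For $W=0$ this is
the static stiffness computed in Ref.~\cite{kd} [Eq.~(31) there],
\begin{equation}
\Gamma=k^2T(k),\qquad T(k)=\pi\ln(C_t/|k|),\qquad C_t\simeq2.86 .
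\label{tension}
\end{equation}
In ordinary units the tension is
${\cal T}=\phi_0^2T/16\pi^3\lambda_{ab}\lambda_c$. Subtracting the
static case from Eq.~(\ref{gam0}) we get
\begin{equation}
\Gamma(k)=k^2T(k)+(w_j,Ww_j)-\int_{q<1}d^2q\,q_z^2W
\left[\frac1{q^4}-\frac1{(q^2+k^2)(q^2+k^2+W)}\right].
\label{gam}
\end{equation}
In the integral $\Lambda=s_\omega q_z^2+bq_y^2$. The term $bk^2$ in
$\Lambda$ contributes only $O(\delta k^2)$ and is dropped everywhere.

The kinked line differs from a straight string in two respects. First,
successive strings lie in different junctions. The outer field is a
superposition of the fields of line elements. The interaction of two
elements separated by $X$ along $x$ and by $n$ layers is even in $n$,
so it changes by a fraction of order
$n^2/X^2\lesssim a^{-2}+X^{-2}$. The first part is negligible. The
second part requires the two elements to lie on opposite sides of a
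kink, and the integral over their positions converges near that kink.
It can therefore be assigned to the kink region. Second, each kink acts
on the strings with some force $F_s$. Thus, away from the kinks, the
strings respond according to Eq.~(\ref{gam}) to the force density
$2\pi j_z+F_s\sum_n\delta(x-na)$:
\begin{equation}
U(x)=\bar U+\frac{2F_s}{a}\sum_{m\ge1}
\frac{\cos k_mx}{\Gamma(k_m)},\qquad
a\Gamma_0\bar U=2\pi aj_z+F_s .
\label{outer}
\end{equation}
Here $k_m=2\pi m/a$, $\Gamma_0=\Gamma(0)$, and all sums over $m$ are
restricted to $|k_m|<1$.

It remains to relate $U(0)$ to $R$. Within a distance $r\ll\ell$ from a
kink, the distributed forces $\Sigma$ and $Wv$ on the strings are a
fraction $r/\ell$ of $F_s$. To leading order the inner problem is thus
$H\chi=0$ for a single kink with a fixed pancake. The two strings leave
the kink with slopes that are equal and opposite, because the line and
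both driving forces are symmetric under $(x,n)\to(-x,-n)$. This
excludes a rigid rotation and any net torque, so $\chi$ is $F_s$ times
a function without parameters. For $|x|\gg1$ it describes a string
pulled by a point force,
\[
U(x)-R=-F_s\left[\int_{-1}^{1}\frac{dk}{2\pi}\,
\frac{1-\cos kx}{k^2T(k)}+O(1)\right].
\]
The $O(1)$ term is the local compliance of the kink; higher multipoles
of the force give terms which decay with $|x|$. For
$1\ll|x|\ll\ell$, Eq.~(\ref{outer}) gives the same integral for
$U(x)-U(0)$. Matching yields $R=U(0)+O(F_s)$, that is,
\begin{equation}
R-\bar U={\cal C}F_s,\qquad
{\cal C}=\frac2a\sum_{m\ge1}\frac1{\Gamma(k_m)}+O(1).
\label{compl}
\end{equation}
The choice of the cutoff in the sum and the error in
Eq.~(\ref{gam0}) also change ${\cal C}$ only by $O(1)$, whereas the
total compliance ${\cal C}+1/a\Gamma_0$ is of order $\ell$ or larger.

Finally, we evaluate the force balance (\ref{force}). The strings
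contribute $a\Gamma_0\bar U$ to $\langle w,\Phi\rangle$, since the
harmonics with $m\ne0$ average to zero. The neighborhood of the kink
contributes the axially symmetric part due to the core and to the $1/r$
field of the pancake, plus $O(\delta)R$. For motion along $x$ only this
local contribution is present. Indeed, $\partial_x\theta$ falls off as
the inverse square of the distance from a kink, and, being odd in $y$,
it does not couple to the bending mode. The local contribution thus
equals $Z_xR+O(\delta)R$, where $Z_x=\pi p/\eta_0\mu_x$. Together with
Eqs.~(\ref{outer}) and (\ref{compl}) this gives the equations of motion
\begin{equation}
Z_xR+\frac{R-\bar U}{\cal C}=-2\pi j_x,\qquad
a\Gamma_0\bar U+\frac{\bar U-R}{\cal C}=2\pi aj_z .
\label{motion}
\end{equation}
The pancakes and the strings are two separate degrees of freedom,
coupled by a dynamic spring. Their velocities determine the electric
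fields along $x$ and $z$, respectively. For $j_z=0$ we obtain our main
result,
\begin{equation}
\mu_y^{-1}=\mu_x^{-1}+\frac{\eta_0}{\pi p}\,a\Gamma_0Y,\qquad
Y=\left[\sum_{|k_m|<1}\frac{\Gamma_0}{\Gamma(k_m)}\right]^{-1}.
\label{main}
\end{equation}
The relative error of the string term is $O(1/\ell)$, except very close
to a weakly damped resonance, where the errors shift its position. The
unknown constants of the normal core have dropped out of
$\mu_y^{-1}-\mu_x^{-1}$. A rigid string corresponds to $Y=1$.

At low frequencies $Y=1-a\Gamma_0{\cal C}+\dots$ with the static
compliance
\[
{\cal C}=\frac{a}{2\pi^2}\sum_{m\ge1}\frac1{m^2T(k_m)}
\simeq\frac{a}{12T_*},\qquad T_*=\pi\ln(0.26a).
\]
In the last step we expanded in the inverse logarithm and used
$\sum m^{-2}\ln m/\sum m^{-2}=0.570$; the relative error of this step
is of order $\ln^{-2}a$. Let $\eta_j$ and $M_j$ be the viscosity and
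mass of the straight string, defined by the expansion of $\Gamma_0$.
Then $\eta_y-\eta_x=\eta_j\tan\gamma$, in agreement with
Ref.~\cite{mel}, but
\begin{equation}
M_y-M_x=M_j\tan\gamma-\frac{\eta_j^2D^2\tan^3\gamma}{12{\cal T}_*},
\qquad
{\cal T}_*=\frac{\phi_0^2\ln(0.26a)}{16\pi^2\lambda_{ab}\lambda_c}.
\label{mass}
\end{equation}
For any nonzero dissipation the second term dominates at large angles.
The negative sign expresses the lag of the strings and does not signal
an instability. The expansion applies for
$\omega\ll\omega_*=12{\cal T}_*/\eta_jD^2\tan^2\gamma$, as long as the
inertial part of $\Gamma_0$ is also small. In contrast to the core
effect of Ref.~\cite{kinz}, the delay time $\omega_*^{-1}$ grows with
the tilt and can exceed $\tau$ by orders of magnitude.

The sign and the order of magnitude of this mass can be checked without
the matching procedure. Since $H\ge0$, the last term in
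Eq.~(\ref{mass0}) is at least
$\langle N_1w,\chi_0\rangle^2/\langle\chi_0,H\chi_0\rangle$ in
magnitude. Take $\chi_0=gw$ with $g=x(a-x)$ for $0<x<a$, continued
periodically and switched off within a unit distance of the pancakes
and beyond a distance $a$ from the line. As $a\to\infty$,
$\langle N_1w,\chi_0\rangle\simeq\nu a^3/6$ with $\nu=(w_j,N_1w_j)$,
while Eq.~(\ref{ims}) gives
$\langle\chi_0,H\chi_0\rangle\simeq(\pi/3)a^3\ln a$. The resulting
bound $\nu^2a^3/(12\pi\ln a)$ coincides with the leading term of
Eq.~(\ref{mass}).

For S/I multilayers $|s_\omega|\ll1$. In this case $W=p\Lambda$, and
the integral in Eq.~(\ref{gam}) is of the order of the discarded terms.
Thus $\Gamma(k)=k^2T(k)+\Gamma_0$ with
$\Gamma_0=p(C_cs_\omega+C_{ab}b)$. The constants
$C_c=\sum_n\int dy\,(w_{j,n+1}-w_{j,n})^2\simeq9.0$ and
$C_{ab}=\sum_n\int dy\,(\partial_yw_{j,n})^2\simeq2.4$ were computed in
Ref.~\cite{kosh00}. Equation (\ref{main}) becomes
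\begin{gather}
\mu_y^{-1}=\mu_x^{-1}+(i\omega M_j+\eta_j)\tan\gamma
\left[1+2\sum_{m\ge1}
\frac{\Gamma_0}{\Gamma_0+k_m^2T(k_m)}\right]^{-1},
\label{si}\\
\Gamma_0=\frac{C_c}{\omega_p^2}
\left(i\omega\frac{\eta_j}{M_j}-\omega^2\right),\quad
M_j=\frac{C_c\varepsilon\phi_0^2}{16\pi^3c^2DL_j},\quad
\frac{\eta_j}{M_j}=\frac{4\pi}{\varepsilon}
\left(\sigma_c+\frac{C_{ab}D^2}{C_cL_j^2}\sigma_{ab}\right).
\label{par}
\end{gather}
To logarithmic accuracy $T$ may be taken out of the sum. This gives the
form familiar from Refs.~\cite{gl,gc},
$Y=\tanh(\kappa a/2)/(\kappa a/2)$, where $\kappa^2=\Gamma_0/T$ and $T$
is evaluated at $k\sim\max(1/a,|\kappa|)$. Equation (\ref{old}) is
recovered only for $|\kappa|a\ll1$. For $a\,{\rm Re}\,\kappa\gg1$ the
angle disappears:
\begin{equation}
\mu_y^{-1}-\mu_x^{-1}\simeq\frac2D
\left[{\cal T}\left(M_j+\frac{\eta_j}{i\omega}\right)\right]^{1/2}.
\label{sat}
\end{equation}
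For $\omega M_j\ll\eta_j$ this is an $\omega^{-1/2}$ law. For
$\omega M_j\gg\eta_j$ the mass of the string shows up as a
\emph{friction} $2\sqrt{{\cal T}M_j}/D$, caused by the bending waves
which the pancakes emit.

If the damping is weak, these waves reach the next pancake and form
standing modes, which are the poles of $Y$. At $\eta_j=0$ the sum
$\sum_m1/\Gamma(k_m)$ increases with $\omega^2$ from $-\infty$ to
$+\infty$ between any two consecutive frequencies
$\omega_pk_m[T(k_m)/C_c]^{1/2}$, $m=0,1,\dots$ Each such interval
therefore contains exactly one resonance. To logarithmic accuracy
\begin{equation}
\omega_m\simeq0.59\,\omega_p\,\frac{(2m+1)\pi}{a}
\left(\ln\frac{a}{2m+1}\right)^{1/2}.
\label{res}
\end{equation}
Since the damping enters only through $\Gamma_0$, all resonances have
the same width $\eta_j/M_j$. The lowest one is the multilayer
counterpart of Sonin's mode \cite{sonin}. It is raised by the
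logarithmic tension and broadened by the in-plane normal current. The
resonances should be easiest to see in the response to $j_z$. If the
pancakes are held by pinning or by core friction, so that $R\simeq0$,
the second of Eqs.~(\ref{motion}) gives the vortex contribution to the
$c$-axis resistivity at an induction $B_x$:
\begin{equation}
\rho_c=\frac{\phi_0B_x}{c^2}\,\frac{1-Y}{i\omega M_j+\eta_j}.
\label{rho}
\end{equation}

For an estimate we take the Bi-2212 parameters used in Ref.~\cite{mel}:
$D=15$~\AA, $\varepsilon=10$, $\sigma_{ab}^{-1}=10^{-4}\,\Omega$\,cm,
and $L_j/D=300$. Near $T_c$ we put $\lambda_{ab}=0.5\,\mu$m and
$\sigma_c=\sigma_{ab}D^2/L_j^2$. Then
$\omega_p\simeq6\times10^{11}$~s$^{-1}$ and
$\eta_j/M_j\simeq1.6\times10^{11}$~s$^{-1}$, and the ratio of the
second term in Eq.~(\ref{mass}) to the first is
$0.015a^2/\ln(0.26a)$. At $a=100$ the string mass is thus negative and
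about fifty times larger in magnitude than that of Eq.~(\ref{old}), and
$\omega_*/2\pi\sim0.5$~GHz. The strings are overdamped for these
parameters, so that the resonances require smaller conductivities. In
Bi-2212 the domain $a\gg1$ is a very narrow range of angles; it is
wider in less anisotropic multilayers.

For S/N multilayers with $s\gg1$ one has $W\simeq p$ at
$|q_z|\gg s^{-1/2}$. If $L_\omega\gg L_j\sqrt s$, Eq.~(\ref{gam}) gives
$\Gamma_0\simeq\pi p\ln\sqrt s$. This reproduces the viscosity of
Ref.~\cite{mel}, and the mass follows from Eq.~(\ref{mass}) with
$\eta_j\simeq\eta_0(D/L_j)\ln\sqrt s$. The range
$L_j\ll L_\omega\ll L_j\sqrt s$ is the one in which the string term of
Ref.~\cite{mel} is logarithmic in $\omega$. Here we may put
$V=k^2+p$ in Eq.~(\ref{gam0}), so that $\Gamma$ is the static function
(\ref{tension}) with $k^2$ replaced by $k^2+p$:
\begin{equation}
\mu_y^{-1}-\mu_x^{-1}=\frac{\eta_0a}{p}
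\left[\sum_{|k_m|<1}
\frac1{(k_m^2+p)\ln\bigl(C_t/\sqrt{k_m^2+p}\,\bigr)}\right]^{-1}.
\label{sn}
\end{equation}
For $D\tan\gamma\ll L_\omega$ the term $m=0$ dominates, and we recover
the law $\eta_0a\ln(L_\omega/L_j)$ of Ref.~\cite{mel}. For
$D\tan\gamma\gg L_\omega$ the sum becomes an integral. We substitute
$k=\sqrt p\,t$, expand in the inverse logarithm, and use
$\int_{-\infty}^{\infty}dt\,\ln\sqrt{1+t^2}/(1+t^2)=\pi\ln2$. With a
relative error of order $\ln^{-2}(L_\omega/L_j)$ the result is
\begin{equation}
\mu_y^{-1}-\mu_x^{-1}=2\eta_0e^{-i\pi/4}\frac{L_\omega}{L_j}
\ln\left(1.43\,e^{-i\pi/4}\frac{L_\omega}{L_j}\right).
\label{snhigh}
\end{equation}
The logarithmic dispersion is thus replaced by an $\omega^{-1/2}$ law,
with comparable dissipative and elastic parts and no dependence on
$\gamma$.

In summary, we have calculated the ac mobility of a tilted vortex line
with the full nonlinear Josephson coupling. The representation
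(\ref{exact}) and the bound (\ref{bound}) are exact within the phase
model for a stable line. Equations (\ref{motion}) and (\ref{main}) are
asymptotic results for $\ell\gg1$ and arbitrary $s$. They show that the
rigid-string result is the static limit of a response which includes a
negative mass proportional to $\tan^3\gamma/\ln\tan\gamma$, an
angle-independent $\omega^{-1/2}$ regime, and standing bending waves.
The crossover at $D\tan\gamma\sim L_j$ is contained in
Eq.~(\ref{exact}), but its evaluation requires the numerical static
profile and has not been attempted here. Pinning of the pancakes can be
included by adding the pinning constant to $Z_x$ in
Eqs.~(\ref{motion}).

\end{document}
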